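\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\ii}{{\rm i}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact phase diagram for vector rogue waves on a multi-plane wave background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible heights of the fundamental vector rogue waves on a background of $n$ plane waves in the focusing coupled nonlinear Schr\"{o}dinger equations, for every $n$. The condition on the $n$ heights is necessary and sufficient, and one of its two boundaries is given by the largest eigenvalue of a Heisenberg spin Hamiltonian. It follows that the total intensity of the tallest rogue wave reaches at least $1+24/[n(n+2)]$ times the background value, with equality for a single background up to symmetries. In particular, every double-plane wave background carries a rogue wave with at least twice its total amplitude. We also list all combinations of eye-shaped, four-petaled and anti-eye-shaped patterns, prove that mixed systems with positive net nonlinearity always admit rogue waves, and derive two exact sum rules for the modulational instability gain.
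\end{abstract}
\maketitle

\emph{Introduction}--- A rogue wave (RW) is a large excitation that is localized in both space and time \cite{Onorato}. Its standard model is the rational solution of the nonlinear Schr\"{o}dinger equation (NLSE) \cite{Peregrine}, which has been observed in fibers and water tanks \cite{Kibler,Chabchoub}. Coupled NLSEs admit vector RWs \cite{Baronio,Frisquet}, whose existence is tied to baseband modulational instability (MI) \cite{Baronio2}. Zhao, Duan, Gao and Yang \cite{ZDGY} constructed them on a double-plane wave background (DPWB) and plotted a phase diagram of their patterns for one MI branch. They found that the peak can be much lower than on a single plane wave, and they proposed treating more plane waves and other signs of the nonlinearity. How low can the RWs be made by distributing a given intensity over $n$ plane waves, and which RWs can share one background?

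Explicit solutions are known for any number of components \cite{LZYG,LZ}. Each fundamental RW corresponds to a root of an equation of degree $2n$, and RWs with different roots can be excited together \cite{LZ,Liu}. The roots have been analyzed in detail for two components and for symmetric three-component backgrounds \cite{LZ,Liu,AB}. For general $n$, the background on which all roots merge is known, together with amplitude estimates and high-order patterns on it \cite{ZLY,ZLYK,ZHFW}. To our knowledge, neither the set of possible heights nor a sharp lower limit valid for all backgrounds has been given.

In this paper, we find the complete phase diagram of the heights for every $n$, and deduce the sharp lower limit from it. The main step is an identity that expresses the background intensity as an expectation value in a system of $2n$ spins, so that the roots never have to be computed. We then classify the pattern combinations, treat mixed nonlinearities, and obtain sum rules for the MI bands that generate breathers.

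\emph{The coupled nonlinear Schr\"{o}dinger equations and multi-plane wave backgrounds}--- We consider
\begin{equation}\label{nls}
\ii\bm q_t+\tfrac12\bm q_{xx}+|\bm q|^2\bm q=0,\qquad \bm q\in\mathbb C^n,\quad n\ge2 .
\end{equation}
For any orthonormal vectors $\bm e_m$, it has the multi-plane wave background (MPWB) solution
\begin{equation}\label{bg}
\bm q_0=\sum_{m=1}^n a_m e^{\ii\theta_m}\bm e_m,\quad
\theta_m=k_mx+(P-\tfrac12k_m^2)t .
\end{equation}
Here $a_m>0$, the real $k_m$ are distinct, and $P=\sum_m a_m^2$. Single components generally show stripes, but the total intensity $|\bm q_0|^2=P$ is constant. For $n=2$ and $\bm e_{1,2}=(1,\pm1)/\sqrt2$, the field $\sqrt2\,\bm q_0$ is the DPWB of Ref.~\cite{ZDGY}. We identify backgrounds that differ only in the $\bm e_m$ or in the numbering of the waves.

The RWs are determined by the roots of
\begin{equation}\label{D}
D(\chi)=1+\sum_{m=1}^n\frac{a_m^2}{(\chi+k_m)^2}=0 .
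\end{equation}
No root is real. Hence $n$ roots $\chi_j=v_j+\ii\eta_j$, counted with multiplicity, have $\eta_j>0$, and the others are their conjugates.

\emph{Fundamental vector rogue waves on a multi-plane wave background}--- The fundamental RW of a root $\chi=v+\ii\eta$ is $\bm q=\sum_mH_m\bm e_m$, where \cite{ZDGY,LZYG}
\begin{equation}\label{rw}
\begin{split}
H_m&=a_me^{\ii\theta_m}\Big(1+\frac{\ell_m}{A_m\tau}\Big),\\
\ell_m&=2\ii b_m\xi-2\ii\eta^2t-1,\\
\tau&=\xi^2+\eta^2t^2+1/(4\eta^2),
\end{split}
\end{equation}
with $\xi=x+vt$, $b_m=v+k_m$ and $A_m=b_m^2+\eta^2$. The imaginary and real parts of Eq.~(\ref{D}) are
\begin{equation}\label{reim}
\sum_m\frac{a_m^2b_m}{A_m^2}=0,\qquad
\sum_m\frac{a_m^2(\eta^2-b_m^2)}{A_m^2}=1 .
\end{equation}
Summing
\[
|H_m|^2=a_m^2\Big[1-\frac{2}{A_m\tau}+\frac{1+4(b_m\xi-\eta^2t)^2}{A_m^2\tau^2}\Big]
\]
with the help of Eq.~(\ref{reim}) gives
\begin{equation}\label{int}
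|\bm q|^2=P+\frac2\tau-\frac{4\xi^2}{\tau^2}=P+\partial_x^2\ln\tau .
\end{equation}
The maximum is at the origin. We define the \emph{height} of the $j$th RW as
\begin{equation}\label{h}
h_j=\max|\bm q|^2/P=1+8\eta_j^2/P .
\end{equation}
It does not depend on the $\bm e_m$ or on the position of the RW relative to the stripes. The scalar Peregrine RW has height $9$.

To state the main result, take $2n$ spin-$\frac12$ operators $\bm S_1,\dots,\bm S_n,\bm S'_1,\dots,\bm S'_n$, set
\begin{equation}\label{Y}
\bm Y=\sum_{j=1}^n\eta_j(\bm S_j-\bm S_j'),
\end{equation}
and let $\Lambda(\eta_1,\dots,\eta_n)$ be the largest eigenvalue of $\bm Y^2=\bm Y\cdot\bm Y$.

\textbf{Result 1.} \emph{Positive numbers $P,\eta_1,\dots,\eta_n$ belong to some background of $n$ plane waves if and only if}
\begin{equation}\label{main}
\sum_j\eta_j^2<P\le\tfrac13\Lambda(\eta_1,\dots,\eta_n).
\end{equation}
\emph{Equality holds on the right exactly when $v_1=\dots=v_n$.}

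\textbf{Result 2.} \emph{Every background of $n$ plane waves satisfies}
\begin{equation}\label{explicit}
P\le\sum_j\eta_j^2+\frac23\sum_{i<j}\eta_i\eta_j ,
\end{equation}
\emph{and therefore}
\begin{equation}\label{floor}
\max_j h_j\ge1+\frac{24}{n(n+2)} .
\end{equation}
\emph{Equality holds in Eq.~(\ref{floor}) exactly for}
\begin{equation}\label{cot}
a_m=\frac{\eta}{\sin\frac{m\pi}{n+1}},\qquad
k_m=-v-\eta\cot\frac{m\pi}{n+1},
\end{equation}
\emph{with $\eta>0$ and $v$ real.}

Since $\Lambda$ is homogeneous of degree two, the phase diagram of the heights $h_j>1$ is
\[
\sum_j(h_j-1)<8,\qquad
\Lambda\big(\sqrt{h_1-1},\dots,\sqrt{h_n-1}\big)\ge24 .
\]
For a DPWB we show below that this is the region
\begin{equation}\label{two}
\begin{gathered}
h_1+h_2<10,\\
(10-h_1-h_2)(26-h_1-h_2)\le4(h_1-1)(h_2-1).
\end{gathered}
\end{equation}
For example, the background $a_1=a_2=1$, $k_1=0$, $k_2=2$ of Ref.~\cite{ZDGY} has $h_1=h_2=1+2\sqrt3$.

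The limit (\ref{floor}) equals $4$, $13/5$ and $2$ for $n=2,3,4$. Thus two plane waves always carry a fundamental RW whose amplitude $|\bm q|$ is at least twice that of the background, while three plane waves can avoid this. On the other hand, no background has more than two fundamental RWs of that size, because $\sum_j(h_j-1)<8$. The background (\ref{cot}) is the one with an $n$-fold root found in Refs.~\cite{ZLY,ZLYK,ZHFW}. Result 2 shows that it uniquely minimizes the tallest fundamental RW, and also the largest baseband gain slope $\max_j\eta_j$ at given $P$.

\emph{Derivation of the phase diagram}--- We prove Results 1 and 2 in six steps.

(a) \emph{The roots as coordinates.} We have $D=f'$, where
\begin{equation}\label{f}
f(\chi)=\chi-\sum_m\frac{a_m^2}{\chi+k_m}.
\end{equation}
Heins' theorem \cite{Heins,SW} states that any $n$ points of the unit disk, repetitions allowed, are the critical points in the disk of a Blaschke product of degree $n+1$, which is unique up to postcomposition with an automorphism of the disk. After a Cayley transformation, these products become the real rational functions of degree $n+1$ that map the upper half-plane to itself. Exactly one automorphism normalizes such a function to $\chi+O(1/\chi)$ at infinity, and the normalized functions are those of the form (\ref{f}).

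Hence any $\chi_1,\dots,\chi_n$ in the upper half-plane belong to exactly one MPWB. The map from $(a_m,k_m)$, with $k_1<\dots<k_n$, to the coefficients of $\prod_j(\chi-\chi_j)$ is a continuous injection of an open subset of $\mathbb R^{2n}$ into $\mathbb R^{2n}$. Its inverse is continuous by invariance of domain, so $P$ is a continuous function of the $\chi_j$.

(b) \emph{A spin identity.} Let $z_1,\dots,z_{2n}$ be all the roots of $D$ and put $u_m=-k_m$, so that
\[
D(u)=\prod_p(u-z_p)\Big/\prod_m(u-u_m)^2,\qquad z_p\ne u_m .
\]
Let $s(u)=\frac12\sum_p(u-z_p)^{-1}$. By Eq.~(\ref{D}), the logarithmic derivative of $(u-u_m)^2D(u)$ vanishes at $u_m$. This means
\begin{equation}\label{bethe}
\beta_m\equiv s(u_m)-\sum_{l\ne m}\frac1{u_m-u_l}=0 .
\end{equation}
These are the Bethe equations of the Gaudin magnet \cite{Gaudin}. Their relation to critical points of rational functions is well known \cite{Scherbak}, and the symmetry of the Gaudin Hamiltonians for real $z_p$ underlies the proof of the Shapiro conjecture in Ref.~\cite{MTV}. We need complex and possibly repeated $z_p$, so we recall the standard calculation.

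Attach a spin $\bm S_p$ to each $z_p$ and define
\[
\bm{\mathcal S}(u)=\sum_p\frac{\bm S_p}{u-z_p},\qquad
\mathcal T(u)=\bm{\mathcal S}(u)\cdot\bm{\mathcal S}(u).
\]
Write $\mathcal A=\mathcal S^z$, $\mathcal B=\mathcal S^-$ and $\mathcal C=\mathcal S^+$, so that $\mathcal T=\mathcal A^2+\frac12(\mathcal{BC}+\mathcal{CB})$. The $\mathcal B$'s commute with each other, and the spin commutation rules give
\begin{align*}
[\mathcal A(u),\mathcal B(w)]&=\frac{\mathcal B(u)-\mathcal B(w)}{u-w},\\
[\mathcal C(u),\mathcal B(w)]&=-2\,\frac{\mathcal A(u)-\mathcal A(w)}{u-w},\\
[\mathcal T(u),\mathcal B(w)]&=2\,\frac{\mathcal B(u)\mathcal A(w)-\mathcal B(w)\mathcal A(u)}{u-w}.
\end{align*}
The state $\Omega$ with all spins up satisfies $\mathcal A\Omega=s\Omega$ and $\mathcal T\Omega=(s^2-s')\Omega$. Let $\psi=\prod_m\mathcal B(u_m)\Omega$, and let $\psi_m$ be the same product without its $m$th factor. Moving $\mathcal T$ and then $\mathcal A$ to the right yields
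\[
\mathcal T(u)\psi=(g^2-g')\psi+\sum_m\frac{2\beta_m}{u-u_m}\mathcal B(u)\psi_m ,
\]
where $g=s-\sum_m(u-u_m)^{-1}=D'/(2D)$. The last sum vanishes by Eq.~(\ref{bethe}).

The vector $\psi$ is not zero. To see this, let $\bm S=\sum_p\bm S_p$. Every coefficient in $\mathcal B(u_m)$ is nonzero, so a diagonal similarity transformation turns $\mathcal B(u_m)$ into $S^-$. The operator $S^-$ is injective on states with $S^z>0$, and the $n$ factors act on states with $S^z=n,n-1,\dots,1$.

Now expand at large $u$. With $\bm J=\sum_pz_p\bm S_p$ and $\bm J_2=\sum_pz_p^2\bm S_p$,
\[
\mathcal T=\frac{\bm S^2}{u^2}+\frac{2\bm J\cdot\bm S}{u^3}
+\frac{\bm J^2+2\bm J_2\cdot\bm S}{u^4}+O(u^{-5}).
\]
From $D=1+P/u^2+O(u^{-3})$ we get $g^2-g'=-3P/u^4+O(u^{-5})$. The order $u^{-2}$ gives $\bm S^2\psi=0$, hence $\bm S\psi=0$. The order $u^{-4}$ then gives
\begin{equation}\label{eig}
\bm J^2\psi=-3P\psi .
\end{equation}
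Assign $\bm S_j$ to $\chi_j$ and $\bm S'_j$ to $\chi_j^*$. Then $\bm J=\bm X+\ii\bm Y$, with $\bm X=\sum_jv_j(\bm S_j+\bm S_j')$ and $\bm Y$ from Eq.~(\ref{Y}). Both have Hermitian components. Normalizing $\psi$ and taking the real part of the expectation value of Eq.~(\ref{eig}), we obtain
\begin{equation}\label{key}
3P=\langle\psi|\bm Y^2|\psi\rangle-\langle\psi|\bm X^2|\psi\rangle .
\end{equation}

(c) \emph{The upper limit on $P$.} Equation (\ref{key}) gives $3P\le\Lambda$. Write $\bm Y=\bm Y_1-\bm Y_2$, with $\bm Y_1=\sum_j\eta_j\bm S_j$. Since $\bm S_j^2=\frac34$ and $\bm S_i\cdot\bm S_j\le\frac14$ for $i\ne j$,
\[
\bm Y_{1,2}^2\le\frac34\sum_j\eta_j^2+\frac12\sum_{i<j}\eta_i\eta_j .
\]
Together with $\bm Y^2\le2\bm Y_1^2+2\bm Y_2^2$, this yields
\begin{equation}\label{chain}
\begin{split}
3P\le\Lambda&\le3\sum_j\eta_j^2+2\sum_{i<j}\eta_i\eta_j\\
&\le n(n+2)\max_j\eta_j^2 ,
\end{split}
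\end{equation}
which proves Eqs.~(\ref{explicit}) and (\ref{floor}).

(d) \emph{The cases of equality.} Put $\chi=v+\eta\cot\vartheta$. The function $v+(n+1)\eta\cot[(n+1)\vartheta]$ is rational in $\chi$ and equals $\chi-n(n+2)\eta^2/(3\chi)+O(\chi^{-2})$ at infinity. Its poles and residues show that it is the function (\ref{f}) of the background (\ref{cot}), which therefore has $3P=n(n+2)\eta^2$. So every inequality in Eq.~(\ref{chain}) will be an equality once we know that all $\eta_j$ equal $\eta$. This holds because
\[
D=(n+1)^2\sin^2\vartheta\big/\sin^2[(n+1)\vartheta]
\]
has no zero at finite $\vartheta$, so that all roots lie at the two omitted values $v\pm\ii\eta$.

For general $\eta_j$ we use the sign argument of Lieb and Mattis \cite{LM}. The operator $\bm Y^2$ commutes with $\bm S$, so $\Lambda$ is attained in the sector $S^z=0$, which contains $\psi$. In the basis of up and down spins, its off-diagonal elements exchange two opposite spins. They equal $\eta_i\eta_j$ within the primed or the unprimed group, and $-\eta_i\eta_j$ between the groups. Multiplying each basis state by $-1$ for every primed down spin makes all of them positive. The exchanges connect all states of the sector. By the Perron--Frobenius theorem, $\Lambda$ is simple in this sector, and its eigenvector has no vanishing entry.

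If $3P=\Lambda$, Eq.~(\ref{key}) shows that $\psi$ is this eigenvector and that $X^z\psi=0$. Hence $X^z$ vanishes on every basis state of the sector. On a state with pair $i$ up, pair $j$ down and all other pairs antiparallel, $X^z=v_i-v_j$. So all $v_j$ agree.

Conversely, let all $v_j$ agree. A shift of the $k_m$ makes them zero. Let $P_0(\eta_1,\dots,\eta_n)$ be the intensity of the background with roots $\ii\eta_j$. It is continuous by (a), and $3P_0$ is an eigenvalue of $\bm Y^2$ in the sector by Eq.~(\ref{eig}). Let $\Lambda_2<\Lambda$ be the second eigenvalue there. The sets $\{3P_0=\Lambda\}$ and $\{3P_0\le\Lambda_2\}$ are closed and disjoint, and they cover the connected set $(0,\infty)^n$. The first contains $(1,\dots,1)$ by the example above. Therefore $3P_0=\Lambda$ everywhere.

Equality in Eq.~(\ref{floor}) requires equality throughout Eq.~(\ref{chain}). Then all $\eta_j$ agree and all $v_j$ agree, and the uniqueness in (a) leaves only the background (\ref{cot}). This completes the proof of Result 2.

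(e) \emph{The lower limit on $P$.} Let $K=\mathrm{diag}(k_m)$, $\bm a=(a_1,\dots,a_n)^T$ and $L(\chi)=(\chi+K)^2+\bm a\bm a^T$. Then $\det L=D\prod_m(\chi+k_m)^2$, and $L$ is positive semidefinite for real $\chi$. A monic quadratic matrix polynomial with the latter property factors as $L=(\chi-Z^\dagger)(\chi-Z)$, with the spectrum of $Z$ in the closed upper half-plane \cite{GLR}. The eigenvalues of $Z$ are thus the $\chi_j$. Comparing coefficients gives $Z=-K+\ii Q$ with $Q$ Hermitian, and
\[
Q^2+\ii[Q,K]=\bm a\bm a^T .
\]
Hence $\mathrm{tr}\,Q^2=P$. In an orthonormal basis that makes $Z$ triangular, $Q=(Z-Z^\dagger)/(2\ii)$ has the diagonal entries $\eta_j$, so $\sum_j\eta_j^2\le P$. Equality would make $Z$ normal, that is, $[Q,K]=0$. As the $k_m$ are distinct, $Q$ and $\bm a\bm a^T=Q^2$ would then be diagonal in the original basis, which is impossible for $n\ge2$.

(f) \emph{All intermediate values occur.} Fix the $\eta_j$ and a positive $\epsilon<\frac12\min_j\eta_j$. Take $k_m=mR$ and let $\bm a$ vary in the box $|a_m-\eta_m|\le\epsilon$. As $R\to\infty$, $D(-k_m+\zeta)$ tends to $1+a_m^2/\zeta^2$, uniformly in $\bm a$ and locally uniformly in $\zeta$. For large $R$, Rouch\'e's theorem gives exactly one root $\chi_m(\bm a)$ within $\epsilon$ of $-k_m+\ii a_m$, and this root is continuous in $\bm a$. The map $a_m\mapsto\eta_m+a_m-\im\chi_m(\bm a)$ sends the box into itself, so it has a fixed point by Brouwer's theorem. That background has exactly the prescribed $\eta_j$, and $P=\sum_j\eta_j^2+O(\epsilon)$.

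At fixed $\eta_j$, the intensity $P$ is a continuous function of $(v_1,\dots,v_n)\in\mathbb R^n$ by (a). Its range is an interval, and (c)--(f) identify that interval with Eq.~(\ref{main}). This proves Result 1.

For $n=2$, take $a_1=a_2$ and $k_{1,2}=\mp k$. The numerator of $D$ is $(\chi^2-k^2)^2+P(\chi^2+k^2)$. With $E=\eta_1^2+\eta_2^2$, it equals $(\chi^2+\eta_1^2)(\chi^2+\eta_2^2)$ when $2k^2=P-E$ and
\[
(P-E)(3P-E)=4\eta_1^2\eta_2^2 .
\]
The left side increases from zero for $P>E$, and the unique solution there is $P_0=\Lambda/3$. Substituting Eq.~(\ref{h}) gives the region (\ref{two}).

\emph{Rogue wave patterns on a multi-plane wave background}--- Put $r_m=b_m/\eta$. The pattern of $H_m$ is eye-shaped for $r_m^2\le\frac13$, four-petaled for $\frac13<r_m^2<3$, and anti-eye-shaped for $r_m^2\ge3$ \cite{LZYG}.

\textbf{Result 3.} \emph{A list of $n\ge2$ patterns occurs in some fundamental RW if and only if it contains at least one eye-shaped or at least two four-petaled patterns.}

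With $p_m=a_m^2\eta^2/A_m^2>0$, Eq.~(\ref{reim}) reads
\begin{equation}\label{pr}
\sum_mp_mr_m=0,\qquad\sum_mp_m(1-r_m^2)=1 .
\end{equation}
Suppose that no pattern is eye-shaped and at most one is four-petaled. After changing the signs of all $r_m$ if necessary, $(r_m+\sqrt3)(r_m-1/\sqrt3)\ge0$ for every $m$. But the sum of these products with weights $p_m$ equals $-1$ by Eq.~(\ref{pr}), a contradiction.

Conversely, for an allowed list we can choose distinct $r_m$ of the required types, numbered so that $r_1>0>r_2$ and $r_1|r_2|<1$. The weights $p_1=|r_2|$, $p_2=r_1$ make the first sum in Eq.~(\ref{pr}) zero and the second equal to $(r_1+|r_2|)(1-r_1|r_2|)>0$. Give the other waves small positive weights, readjust $p_1$, and rescale all weights so that Eq.~(\ref{pr}) holds. Then $k_m=r_m$ and $a_m^2=p_m(1+r_m^2)^2$ define a background with the root $\chi=\ii$ and the required patterns.

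For $n=2$, this confirms the finding of Ref.~\cite{ZDGY} that an anti-eye-shaped pattern needs an eye-shaped partner. That restriction disappears for $n\ge3$. The exclusion of two four-petaled patterns stated there does not hold once both MI branches are included (see also Ref.~\cite{ZXY}). An example is $a_1=a_2=3/2$, $k_{1,2}=\mp1/\sqrt2$, $\chi=\ii$.

\emph{Vector rogue waves for mixed nonlinearities}--- We next consider
\[
\ii H_{m,t}+\tfrac12H_{m,xx}+\sum_l\sigma_l|H_l|^2H_m=0,\quad\sigma_l=\pm1 .
\]
Replace $a_m^2$ by $c_m=\sigma_ma_m^2$ in $D$ and in $P$. Each nonreal root still gives a RW (\ref{rw}). Indeed, Eq.~(\ref{int}) now holds for $\sum_l\sigma_l|H_l|^2$. The Hirota operator $\ii\mathrm D_t+\ii b_m\mathrm D_\xi+\frac12\mathrm D_\xi^2$, in the variables $(\xi,t)$, maps $\tau\cdot\tau$ to $2\tau-4\xi^2$ and $\ell_m\cdot\tau$ to $-A_m(2\tau-4\xi^2)$. So $H_m$ solves the linear equation with the potential $P+\partial_x^2\ln\tau$, as required. However, all roots may now be real.

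\textbf{Result 4.} \emph{Equation (\ref{explicit}) holds for any signs, with the sums taken over the roots in the upper half-plane. In particular, if $P=\sum_mc_m>0$, a fundamental RW exists for every choice of distinct $k_m$. If $P<0$ and no nonempty subset of the $c_m$ sums to zero, there are distinct $k_m$ for which none exists.}

The derivation of Eq.~(\ref{eig}) does not use the signs, and real roots contribute only to $\bm X$. The estimate in (c) therefore proves the first two statements.

For the last statement we build a cluster, starting from one defocusing wave. Suppose that it has $d$ waves with total weight $C$, and that $F(\chi)=\sum c_m/(\chi+k_m)^2$, summed over the cluster, has $2d-2$ simple real zeros. Add a wave of weight $c$, with $cC<0$, at a large wave number $R$. The old zeros persist. The new function $R^2F(R\zeta)$ tends to $C/\zeta^2+c/(\zeta+1)^2$, which has two simple real zeros because $C+c\ne0$. The property thus passes to $d+1$ waves.

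Since $P<0$, this process stops only when $C<0$ and all unused waves are defocusing. Now multiply the wave numbers of the cluster by a small $\epsilon$. Its function $D=1+\epsilon^{-2}F(\chi/\epsilon)$ has $2d-2$ simple real zeros near the origin and two near $\pm\sqrt{-C}$. Each remaining wave, placed far enough away, adds two more near $-k_m\pm a_m$. All $2n$ roots are then real.

\emph{Modulational instability of a multi-plane wave background}--- We return to the focusing case. Perturbations proportional to $e^{\ii\kappa(x+\chi t)}$ have the gain $|\kappa\,\im\chi|$, where \cite{LZ}
\begin{equation}\label{Dk}
D_\kappa(\chi)=1+\sum_m\frac{a_m^2}{(\chi+k_m)^2-\kappa^2/4}=0 .
\end{equation}
Each nonreal root generates an Akhmediev breather. Let $W(\kappa)$ be the sum of $\im\chi$ over the roots in the upper half-plane, so that $|\kappa|W$ is the total gain and $W(0)=\sum_j\eta_j$. Although added plane waves can lower all fundamental RWs, they can only redistribute $W$.

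\textbf{Result 5.} \emph{For every MPWB, $W(\kappa)\le W(0)$ and}
\begin{equation}\label{sum}
\int_0^\infty W\,d\kappa=\frac{\pi P}{2},\qquad
\int_0^\infty\kappa^2W\,d\kappa=\frac{\pi P^2}{2}.
\end{equation}

We use an analyticity argument of the kind familiar from Bode's integrals \cite{Bode}. Put $y=\chi-\kappa/2$, so that $\kappa D_\kappa=f(y+\kappa)-f(y)$. Clearing denominators in Eq.~(\ref{Dk}) gives a monic polynomial of degree $2n$ in $y$. For $\im\kappa>0$ it has no root in the strip $-\im\kappa\le\im y\le0$. Indeed, the $2n$ poles of $D_\kappa$ are distinct, so none of them is a root. At all other points of the strip, $\im f(y+\kappa)\ge\im(y+\kappa)>\im y\ge\im f(y)$.

For large $|\kappa|$, the implicit function theorem gives $n$ roots $y_m=-k_m+O(1/\kappa)$ and $n$ roots $-\kappa-k_m+O(1/\kappa)$. The corrections are convergent series in $1/\kappa$ with real coefficients. Taking $\kappa$ large and imaginary shows that exactly the first $n$ roots lie above the strip. Roots cannot cross the strip, so
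\[
\Phi(\kappa)=\sum_{\im y>0}y+\sum_mk_m
\]
is analytic for $\im\kappa>0$ and equals $\sum_m(y_m+k_m)$ at large $|\kappa|$. Its imaginary part is the sum of $\max(\im y,0)$ over all roots. This extends continuously to $W$ on the real axis, where $W$ is even and has compact support. Since $\Phi\to0$ at infinity, the Poisson formula gives
\begin{equation}\label{KK}
\Phi(\kappa)=\frac1\pi\int_{-\infty}^\infty\frac{W(\kappa')\,d\kappa'}{\kappa'-\kappa}.
\end{equation}

The roots $y_m$ satisfy
\[
\sum_l\frac{a_l^2}{y_m+k_l}=-\kappa+\sum_l\frac{a_l^2}{y_m+\kappa+k_l}
=-\mu+O(\kappa^{-2}),
\]
with $\mu=\kappa-P/\kappa$. Without the error term they would be the eigenvalues of $-K-\bm a\bm a^T/\mu$. These eigenvalues are analytic in $1/\mu$ near zero, so the error moves them by $O(\kappa^{-4})$. Taking the trace,
\[
\Phi=-\frac P\mu+O(\kappa^{-4})=-\frac P\kappa-\frac{P^2}{\kappa^3}+O(\kappa^{-4}).
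\]
Comparison with the expansion of Eq.~(\ref{KK}) proves Eq.~(\ref{sum}).

For real $\kappa$, we have $\int\ln|D_\kappa(\chi)|\,d\chi=2\pi W(\kappa)$ along the real axis. This follows by factoring $D_\kappa$, because $\ln|(\chi-z)/(\chi-w)|$ has the principal value integral $\pi|\im z|$ for real $w$. The Cauchy--Schwarz inequality gives $D_\kappa(\chi)^2\le D(\chi+\kappa/2)D(\chi-\kappa/2)$ for real $\chi$. Integrating the logarithm yields $W(\kappa)\le W(0)$.

As a check, take $a_1=a_2=1$ and $k_{1,2}=\mp\frac12$. Then $\chi^2=(\kappa\pm1)^2/4-1$, so $W$ is the sum of two half-ellipses. The integrals (\ref{sum}) equal $\pi$ and $2\pi$, as required for $P=2$.

\emph{Conclusions}--- We have found all possible heights of the fundamental vector RWs on a background of $n$ plane waves. The peak excess intensity of the tallest one is at least $24P/[n(n+2)]$, and only the background with an $n$-fold root attains this limit. We have also determined all pattern combinations, shown that positive net nonlinearity guarantees RWs in mixed systems, and obtained two MI sum rules that depend only on the total intensity.

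The lower limit must vanish as $n\to\infty$, and this can be seen directly. The infinite family $k_m=1/m$, $a_m=1/|m|$, $m=\pm1,\pm2,\dots$, has $P=\pi^2/3$, but its function $D=(\pi/\chi)^2/\sin^2(\pi/\chi)$ has no root at all. Our upper limits concern fundamental RWs only, and high-order RWs can be taller. All proofs use the form of the integrable coupling, so other couplings require a separate analysis.

\end{document}
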